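\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K_\phi}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}

\begin{document}

\title[Complex Monge-Amp\`ere equations]{Complex Monge-Amp\`ere equations with\\ boundary values: A direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a maximal plurisubharmonic function, possibly unbounded from above and from below, in a bounded hyperconvex domain of $\C^n$. Badiane, Lu, Sambou and Zeriahi have characterized, by an integrability condition, the Monge-Amp\`ere measures of functions with boundary values $\phi$ and finite $\phi$-energy. We give a short proof of their theorem which needs neither the variational method nor integration by parts in the energy class. The main tool is an explicit functional which is convex by its definition, and which the comparison principle shows to be equivalent to the $\phi$-energy.
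\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\Subset\C^n$ be a hyperconvex domain and let $\mu$ be a positive Borel measure on $\Omega$. We consider the Dirichlet problem
\begin{equation}\label{eq:DP}
(dd^cu)^n=\mu \ \text{ in } \Omega,\qquad u=\phi \ \text{ on } \partial\Omega,
\end{equation}
for a plurisubharmonic (psh) function $u$.

For a strictly pseudoconvex domain and continuous boundary data, Bedford and Taylor \cite{BT76} solved \eqref{eq:DP} when $\mu$ has a continuous density, and Ko{\l}odziej \cite{Kol95} solved it whenever there is a bounded subsolution. Cegrell \cite{Ceg98,Ceg04} extended the theory to unbounded solutions. In particular he described the range of the Monge-Amp\`ere operator on his class $\E^1(\Omega)$ of functions with finite energy and zero boundary values; a variational proof was given in \cite{ACC12}. Boundary values prescribed by a negative maximal psh function were studied in \cite{Ceg08,ACCP09,Ben17}.

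Let now $\phi$ belong to the class $\mathcal M(\Omega)$ of maximal psh functions in the domain of definition of the Monge-Amp\`ere operator. No bound on $\phi$ is assumed. We write $\MA(u):=(dd^cu)^n$ and express the boundary condition by membership in
\[
\K:=\{u\in\PSH(\Omega)\;:\;\phi+\psi\le u\le\phi \text{ for some }\psi\in\E^1(\Omega)\}.
\]
Badiane, Lu, Sambou and Zeriahi \cite{BLSZ26} introduced the class
\[
\E^1_\phi(\Omega):=\{u\in\K\;:\;e_\phi(u)<+\infty\},\qquad
e_\phi(u):=\int_\Omega(\phi-u)\,\MA(u),
\]
and proved the following result \cite[Theorem 1.1]{BLSZ26}.

\begin{theorem}\label{thmA}
Let $\phi\in\mathcal M(\Omega)$ and let $\mu$ be a positive Borel measure on $\Omega$ which vanishes on pluripolar sets. The following are equivalent:
\begin{enumerate}
\item $\phi-v\in L^1(\Omega,\mu)$ for every $v\in\E^1_\phi(\Omega)$;
\item there is a constant $C>0$ such that
\[
\int_\Omega(\phi-v)\,d\mu\le C\bigl(1+e_\phi(v)^{1/2}\bigr)\quad\text{for every } v\in\E^1_\phi(\Omega);
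\]
\item $\mu=\MA(u)$ for a unique $u\in\E^1_\phi(\Omega)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BLSZ26}, the only one we know of, follows the variational scheme of \cite{BBGZ13}. It starts from a comparison principle for mixed products and an integration by parts formula in $\E^1_\phi(\Omega)$. These give the convexity and monotonicity of a primitive $E_\phi$ of the Monge-Amp\`ere operator. One then proves semicontinuity and compactness results, and differentiates $E_\phi$ along envelopes of quasi-continuous obstacles.

The purpose of this note is to prove Theorem \ref{thmA} without any of these steps. In place of $E_\phi$ we use
\begin{equation}\label{eq:G}
G_\phi(u):=\sup_{w\in\K}\int_\Omega(w-u)_+\,\MA(w)\in[0,+\infty].
\end{equation}
This formula does not involve $dd^cu$. It makes sense for any $u\le\phi$ which is psh or identically $-\infty$, and $G_\phi$ is visibly convex and continuous along decreasing sequences. The point is that it detects both conditions in the definition of $\E^1_\phi(\Omega)$.

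\begin{theorem}\label{thmB}
Let $u\le\phi$ be psh in $\Omega$ or identically $-\infty$. Then $u\in\E^1_\phi(\Omega)$ if and only if $G_\phi(u)<+\infty$. In that case
\[
G_\phi(u)\le e_\phi(u)\le 2^{n+1}G_\phi(u).
\]
\end{theorem}

The first inequality is the comparison principle integrated over the levels. The second inequality and the boundary condition each come from one choice of $w$ in \eqref{eq:G}. With Theorem \ref{thmB} in hand, Theorem \ref{thmA} follows by monotone approximation, starting from Ko{\l}odziej's theorem for bounded functions. We also recover \cite[Corollary 1.2]{BLSZ26}.

\begin{corollary}\label{coroC}
Let $\phi\in\mathcal M(\Omega)$ and assume that $0\le\mu\le\MA(\psi)$ with $\psi\in\E^1(\Omega)$. Then $\mu=\MA(u)$ for a unique $u\in\E^1_\phi(\Omega)$, and $\phi+\psi\le u\le\phi$.
\end{corollary}

Several of the ideas used below come from earlier work. Formula \eqref{eq:G} is modelled on the convex function that Fitzpatrick \cite{Fit88} attaches to a monotone operator. For zero boundary values, integrals of capacities of sublevel sets play a similar role in \cite{BGZ09,Ben17}. Applying the comparison principle to a midpoint is a device found in \cite{GZ07} and \cite[Lemma 3.2]{BLSZ26}. The envelope of $u-\phi$ is used in \cite{Ben17,BLSZ26}; we need only a version with lower semicontinuous obstacles. The monotone approximation of $\mu$ is Cegrell's \cite{Ceg98}. The series and the rescaling in the proof of $(1)\Rightarrow(2)$ are those of \cite[Lemma 4.1]{BLSZ26}, which has precedents in \cite{GZ07,ACC12}. No statement from \cite{BLSZ26} is assumed.

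\begin{org}
Section \ref{sect:prelim} lists the classical results that we quote and proves the comparison principle. Theorem \ref{thmB} is proved in Section \ref{sect:G}. Section \ref{sect:compact} solves the equation for compactly supported measures with a bounded subsolution. Theorem \ref{thmA} and Corollary \ref{coroC} are deduced in Section \ref{sect:proofs}.
\end{org}

\section{Preliminaries}\label{sect:prelim}

We fix $\phi\in\mathcal M(\Omega)$ and an exhaustion of $\Omega$ by smooth strictly pseudoconvex domains $\Omega_k\Subset\Omega_{k+1}$. Differences of psh functions are defined outside pluripolar sets, and will only be integrated against measures vanishing on such sets.

\subsection{The complex Monge-Amp\`ere operator}

\subsubsection{Bounded functions}
We quote three results. The first two are due to Bedford and Taylor \cite{BT82}, the third to Ko{\l}odziej \cite{Kol95}.
\begin{itemize}
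\item[(B1)] If $u,v$ are bounded psh functions in a bounded domain $D$, with $\MA(u)\le\MA(v)$ and $\liminf_{z\to\partial D}(u-v)\ge0$, then $v\le u$.
\item[(B2)] If $u$ is a bounded psh function in $\Omega$ and $B\Subset\Omega$ is a ball, there is a bounded psh function $\widehat u\ge u$ with $\widehat u=u$ outside $B$ and $\MA(\widehat u)=0$ in $B$.
\item[(B3)] Let $D$ be a bounded strictly pseudoconvex domain, $g\in C^0(\partial D)$, and $\nu$ a positive measure on $D$. If some bounded psh function $v$ with boundary limits $g$ satisfies $\MA(v)\ge\nu$, then some bounded psh function $u$ with boundary limits $g$ satisfies $\MA(u)=\nu$.
\end{itemize}

\subsubsection{The Cegrell classes}
The class $\E^0(\Omega)$ consists of the bounded psh functions which tend to $0$ at $\partial\Omega$ and have finite total Monge-Amp\`ere mass. We fix a continuous function $\rho\in\E^0(\Omega)$ with $\rho<0$ (see \cite{Ceg04}). The class $\E^1(\Omega)$ consists of the limits of decreasing sequences $(\psi_k)$ in $\E^0(\Omega)$ with $\sup_k\int_\Omega(-\psi_k)\MA(\psi_k)<+\infty$. Such a limit $\psi$ is never identically $-\infty$, and $\int_\Omega(-\psi)\MA(\psi)<+\infty$ \cite{Ceg98}.

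We denote by $\E(\Omega)$ the domain of definition of the Monge-Amp\`ere operator. Membership in it is a local property \cite{Blo06}, and we require no global upper bound. The subclass $\E^a(\Omega)$ is formed by those $u$ for which $\MA(u)$ vanishes on pluripolar sets. A psh function $u$ is \emph{maximal} if $v\le u$ in $D$ whenever $D\Subset\Omega$ is open, $v\in\PSH(D)$ and $\limsup_{z\to\zeta}v(z)\le u(\zeta)$ for all $\zeta\in\partial D$. We use the following standard facts.
\begin{itemize}
\item[(C1)] $\E(\Omega)$ and $\E^a(\Omega)$ are convex cones containing the locally bounded psh functions. Each contains every psh function lying above one of its members \cite{Ceg04}, \cite[Section 4]{ACCP09}.
\item[(C2)] Mixed Monge-Amp\`ere products of functions in $\E(\Omega)$ are positive Radon measures, and are local, symmetric and multilinear. In particular $\MA(u+v)\ge\MA(u)+\MA(v)$. If $u_j\searrow u\in\E(\Omega)$, then $\MA(u_j)\to\MA(u)$ weakly. A function $u\in\E(\Omega)$ is maximal if and only if $\MA(u)=0$ \cite{Ceg04,Blo04,Blo06}.
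\item[(C3)] If $u,v\in\E(\Omega)$, then $\MA(\max(u,v))=\MA(u)$ on $\{u>v\}$ \cite[Theorem 2.2]{BGZ09}, \cite[Theorem 4.1]{NP09}.
\item[(C4)] If $u,v\in\E(\Omega)$ agree outside a compact set $K$, then $\int_K\MA(u)=\int_K\MA(v)$. (Regularize by convolution, apply Stokes' formula with a cut-off function equal to $1$ near $K$, and pass to the limit by (C2).)
\item[(C5)] Every $\psi\in\E^1(\Omega)$ lies in $\E^a(\Omega)$ and has least maximal psh majorant $0$ \cite{Ceg98,Ceg08}. Thus there are psh functions $\psi\le h_1\le h_2\le\dots\le0$, each equal to $\psi$ outside some compact set, with $h_k\to0$ outside a pluripolar set.
\item[(C6)] A positive Radon measure on $\Omega$ which vanishes on pluripolar sets has the form $f\,\MA(h)$, with $h\in\E^0(\Omega)$ and $0\le f\in L^1_{\rm loc}(\MA(h))$ \cite[Theorem 5.11]{Ceg04}.
\end{itemize}
Since $\MA(\phi)=0$, it follows from (C1) and (C5) that $\K\subset\E^a(\Omega)$.

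\subsection{The comparison principle}
For negative $\phi$ the next two statements go back to \cite{Ceg08,ACCP09}; see also \cite[Theorem 2.8]{BLSZ26}. We include the usual arguments, which need no bound on $\phi$.

\begin{lemma}\label{lem:CP}
If $u\in\K$, $w\in\E^a(\Omega)$ and $w\le\phi$, then
\[
\int_{\{u<w\}}\MA(w)\le\int_{\{u<w\}}\MA(u).
\]
\end{lemma}

\begin{proof}
Choose $\psi\in\E^1(\Omega)$ with $\phi+\psi\le u$, take $(h_k)$ as in (C5), and set $w_k:=w+h_k-1/k$. Fix $k$. Outside some compact set $K$ we have $w_k\le\phi+\psi\le u$. By (C4), the measures $\MA(\max(u,w_k))$ and $\MA(u)$ have the same finite mass on $K$. By (C3) they agree on $\{u>w_k\}$, so they have the same mass on $K\cap\{u\le w_k\}$. This set contains $\{u<w_k\}$ and is contained in $\{u<w\}\cup\{u=-\infty\}$. Using (C2) and (C3) we get
\[
\int_{\{u<w_k\}}\MA(w)\le\int_{\{u<w_k\}}\MA(w_k)
=\int_{\{u<w_k\}}\MA(\max(u,w_k))\le\int_{\{u<w\}}\MA(u).
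\]
As $k\to+\infty$, the sets $\{u<w_k\}$ increase to $\{u<w\}$ up to a pluripolar set.
\end{proof}

\begin{corollary}\label{cor:dom}
If $u\in\E^1_\phi(\Omega)$, $v\in\K$ and $\MA(u)\le\MA(v)$, then $v\le u$.
\end{corollary}

\begin{proof}
Let $\sigma:=|z|^2-R$, with $R$ so large that $\sigma\le-1$ in $\Omega$. For $\varepsilon>0$ put $A:=\{u<v+\varepsilon\sigma\}$. Since $A\subset\{u<\phi-\varepsilon\}$, we have $\int_A\MA(u)\le e_\phi(u)/\varepsilon<+\infty$. By Lemma \ref{lem:CP},
\[
\int_A\MA(u)+\varepsilon^n\int_A\MA(\sigma)\le\int_A\MA(v+\varepsilon\sigma)\le\int_A\MA(u).
\]
So $A$ has zero volume. Hence $v+\varepsilon\sigma\le u$ almost everywhere, and therefore everywhere. Let $\varepsilon\to0$.
\end{proof}

\section{A convex substitute for the energy}\label{sect:G}

\subsection{The functional $G_\phi$}
Let $u_j\le\phi$, $j\ge1$, be psh functions. Their limit, if they decrease, is psh or identically $-\infty$. The same holds for $\sum_j2^{-j}u_j$, which is the decreasing limit of $\sum_{j\le k}2^{-j}u_j+2^{-k}\phi$. For fixed $w$, the integrand $(w-u)_+$ in \eqref{eq:G} is a convex non-increasing function of $u$. The monotone convergence theorem therefore gives
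\begin{gather}
G_\phi(u)=\sup_jG_\phi(u_j)\quad\text{if } u_j\searrow u,\label{eq:monotone}\\
G_\phi\Bigl(\sum_{j\ge1}2^{-j}u_j\Bigr)\le\sum_{j\ge1}2^{-j}G_\phi(u_j).\label{eq:convex}
\end{gather}

\subsection{Comparison with the energy}
For $u\in\K$ and $0<t\le1$ we write $u^t:=tu+(1-t)\phi$. This function belongs to $\K$, since $\phi+\psi\le u$ implies $\phi+t\psi\le u^t$.

\begin{lemma}\label{lem:energy}
For $u\in\K$ and $0<t\le1$,
\[
G_\phi(u)\le e_\phi(u)\qquad\text{and}\qquad e_\phi(u^t)\le2^{n+1}t^2\,G_\phi(u).
\]
\end{lemma}

\begin{proof}
Let $w\in\K$. We apply Lemma \ref{lem:CP} to $u$ and $w-s$, and integrate over $s>0$. This gives
\[
\int_\Omega(w-u)_+\,\MA(w)\le\int_\Omega(w-u)_+\,\MA(u)\le e_\phi(u),
\]
which is the first inequality.

For the second, take $w:=(u+\phi)/2\in\K$. Since $\MA(\phi)=0$,
\[
\MA(u^t)=\sum_{p=1}^n\binom np t^p(1-t)^{n-p}(dd^cu)^p\wedge(dd^c\phi)^{n-p}
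\le t\,\MA(u+\phi)=2^nt\,\MA(w).
\]
Moreover $\phi-u^t=2t(w-u)\ge0$. Hence
\[
e_\phi(u^t)\le2^{n+1}t^2\int_\Omega(w-u)\,\MA(w)\le2^{n+1}t^2\,G_\phi(u).\qedhere
\]
\end{proof}

\subsection{Boundary values}

\begin{lemma}\label{lem:boundary}
Let $u\le\phi$ be psh or identically $-\infty$. If $G_\phi(u)<+\infty$, then $u\in\K$.
\end{lemma}

\begin{proof}
As $u$ is upper semicontinuous, there are continuous real functions $g_k\searrow u$ on $\Omega$. Set
\[
\psi_k:=\sup\{\psi\in\PSH(\Omega)\;:\;\psi\le0 \text{ in }\Omega,\ \ \psi+\phi\le g_k \text{ in }\Omega_k\}.
\]
Since $g_k-\phi$ is bounded from below on $\Omega_k$, a large multiple of $\rho$ is a candidate. So $\psi_k$ is bounded and tends to $0$ at $\partial\Omega$. Its upper semicontinuous regularization satisfies $\psi_k^*+\phi\le g_k$ almost everywhere in $\Omega_k$, hence everywhere in $\Omega_k$ by the submean inequality. Thus $\psi_k=\psi_k^*$ is itself a candidate. The sequence $(\psi_k)$ is decreasing.

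We claim that $\MA(\psi_k)$ is carried by the compact set
\[
L_k:=\overline\Omega_k\cap\{\psi_k+\phi\ge g_k\}.
\]
By upper semicontinuity, each point of $\Omega\setminus L_k$ lies in a ball $B\Subset\Omega$ such that
\[
B\cap\Omega_k=\emptyset\qquad\text{or}\qquad\sup_{\overline B}\psi_k+\sup_{\overline B}(\phi-g_k)<0.
\]
The function $\widehat\psi_k$ given by (B2) is at most $\sup_{\overline B}\psi_k$ in $B$, so in both cases it is a candidate. Hence $\widehat\psi_k=\psi_k$ and $\MA(\psi_k)=0$ in $B$. This proves the claim, and shows that $\psi_k\in\E^0(\Omega)$.

We now take $w:=\phi+\psi_k/2\in\K$ in \eqref{eq:G}. On $L_k$ we have $u\le g_k\le\phi+\psi_k$, so $-\psi_k\le2(w-u)$ there. Also $\MA(\psi_k)\le2^n\MA(w)$. Therefore
\[
\int_\Omega(-\psi_k)\,\MA(\psi_k)\le2^{n+1}\int_\Omega(w-u)_+\,\MA(w)\le2^{n+1}G_\phi(u).
\]
It follows that $\psi:=\lim_k\psi_k\in\E^1(\Omega)$. Letting $k\to+\infty$ in the inequality $\psi+\phi\le g_k$, valid in $\Omega_k$, we obtain $\psi+\phi\le u$. In particular $u\not\equiv-\infty$, and $u\in\K$.
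\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Combine Lemma \ref{lem:boundary} with the case $t=1$ of Lemma \ref{lem:energy}.
\end{proof}

\section{Measures with compact support}\label{sect:compact}

We transfer (B3) to the boundary values $\phi$ by the usual exhaustion argument. For more general measures, subsolution theorems of this kind can be found in \cite{ACCP09,AC12,Ben17}. We need only the simplest case.

\begin{proposition}\label{prop:compact}
Let $\nu$ be a positive measure with compact support in $\Omega$ such that $\nu\le\MA(h)$ for some $h\in\E^0(\Omega)$. Then $\nu=\MA(u)$ for some $u\in\E^1_\phi(\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $\operatorname{supp}\nu\subset\Omega_1$. Let $\phi_j\searrow\phi$ be the regularizations of $\phi$ by convolution. For each $k$ they are smooth and psh near $\overline\Omega_k$ once $j$ is large.

{\bf Step 1.} We solve the equation in $\Omega_k$. Let $r$ be a psh defining function of $\Omega_k$. For $A$ large, the function $\phi_j+\max(h-1,Ar)$ equals $\phi_j+h-1$ near $\operatorname{supp}\nu$, and it has boundary limits $\phi_j$ on $\partial\Omega_k$. By (B3) there is a bounded psh function $U_{k,j}$ in $\Omega_k$ with boundary limits $\phi_j$ and $\MA(U_{k,j})=\nu$. By (B1), $U_{k,j}$ decreases with $j$ and $U_{k,j}\ge\phi_j+h$. By (C1) and (C2), the limit $U_k:=\lim_jU_{k,j}$ satisfies
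\[
U_k\ge\phi+h\quad\text{and}\quad\MA(U_k)=\nu\quad\text{in }\Omega_k.
\]
For $\zeta\in\partial\Omega_k$ we have $\limsup_{z\to\zeta}U_k(z)\le\lim_j\phi_j(\zeta)=\phi(\zeta)$. Since $\phi$ is maximal, $U_k\le\phi$.

{\bf Step 2.} We let $k\to+\infty$. Fix $k$, a large $j$, and $\varepsilon>0$. On the compact set $\partial\Omega_k$, the upper semicontinuous functions $U_{k+1,i}$ decrease to $U_{k+1}\le\phi\le\phi_j$. Hence $U_{k+1,i}<\phi_j+\varepsilon$ on $\partial\Omega_k$ for large $i$, and (B1) gives $U_{k+1,i}\le U_{k,j}+\varepsilon$ in $\Omega_k$. It follows that $U_{k+1}\le U_k$ in $\Omega_k$. So $u:=\lim_kU_k$ is psh in $\Omega$, with $\phi+h\le u\le\phi$ and, by (C2), $\MA(u)=\nu$. Finally $e_\phi(u)\le\nu(\Omega)\sup_\Omega|h|<+\infty$.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
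We claim that
\[
M:=\sup\Bigl\{\int_\Omega(\phi-v)\,d\mu\;:\;v\in\E^1_\phi(\Omega),\ e_\phi(v)\le2^{n+1}\Bigr\}<+\infty.
\]
Otherwise there are $v_j\in\E^1_\phi(\Omega)$ with $e_\phi(v_j)\le2^{n+1}$ and $\int_\Omega(\phi-v_j)\,d\mu\ge2^j$. Put $v:=\sum_{j\ge1}2^{-j}v_j$. By \eqref{eq:convex} and Theorem \ref{thmB}, $G_\phi(v)\le2^{n+1}$ and $v\in\E^1_\phi(\Omega)$. But $\int_\Omega(\phi-v)\,d\mu=+\infty$, which contradicts (1).

Now let $v\in\E^1_\phi(\Omega)$ be arbitrary and set $t:=(1+e_\phi(v)^{1/2})^{-1}$. Lemma \ref{lem:energy} gives $e_\phi(v^t)\le2^{n+1}t^2e_\phi(v)\le2^{n+1}$. Hence
\[
\int_\Omega(\phi-v)\,d\mu=\frac1t\int_\Omega(\phi-v^t)\,d\mu\le M\bigl(1+e_\phi(v)^{1/2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
The measure $\mu$ is locally finite: if this is not taken as part of the hypothesis, it follows from (2) by Remark \ref{rem:radon} below. Write $\mu=f\,\MA(h)$ as in (C6) and put
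\[
\mu_j:={\bf 1}_{\Omega_j}\min(f,j)\,\MA(h)\le\MA(jh).
\]
Proposition \ref{prop:compact} provides $u_j\in\E^1_\phi(\Omega)$ with $\MA(u_j)=\mu_j$. Since $\mu_j\nearrow\mu$, Corollary \ref{cor:dom} shows that $(u_j)$ decreases to some function $u$. By (2),
\[
e_\phi(u_j)\le\int_\Omega(\phi-u_j)\,d\mu\le C\bigl(1+e_\phi(u_j)^{1/2}\bigr),
\]
so the finite numbers $e_\phi(u_j)$ are bounded. By \eqref{eq:monotone} and Theorem \ref{thmB}, $G_\phi(u)\le\sup_je_\phi(u_j)<+\infty$ and $u\in\E^1_\phi(\Omega)$. By (C2), $\MA(u)=\mu$. Uniqueness follows from Corollary \ref{cor:dom}.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
For $v\in\E^1_\phi(\Omega)$ we have $\phi-v\le(\phi-u)+(u-v)_+$. Since $u\in\K$, integration against $\mu=\MA(u)$ gives
\[
\int_\Omega(\phi-v)\,d\mu\le e_\phi(u)+G_\phi(v)\le e_\phi(u)+e_\phi(v)<+\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:radon}
Each of the conditions (1) and (2) forces $\mu(U)<+\infty$ for every open set $U\Subset\Omega$. To see this, consider
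\[
v:=\sup\{w\in\PSH(\Omega)\;:\;w\le\phi\text{ in }\Omega,\ \ w\le\phi-1\text{ in }U\}.
\]
As $\phi$ is upper semicontinuous, $v=v^*$ is psh. The functions $\phi-1$ and $\phi+A\rho$, for $A$ large, are candidates. So $v\in\K$ and $v\ge\phi-1$, with equality in $U$. Let $D\Subset\Omega\setminus\overline U$ be open and let $w\in\PSH(D)$ have upper limits at most $v$ on $\partial D$. Then $w\le\phi$ in $D$ by maximality of $\phi$. Hence $\max(w,v)$, extended by $v$ outside $D$, is a candidate, and $w\le v$. Thus $v$ is maximal in $\Omega\setminus\overline U$, and $e_\phi(v)\le\int_{\overline U}\MA(v)<+\infty$. We conclude that $\mu(U)\le\int_\Omega(\phi-v)\,d\mu<+\infty$.
\end{remark}

\subsection{Proof of Corollary \ref{coroC}}
The measure $\mu$ vanishes on pluripolar sets by (C5). The function $w:=\phi+\psi$ belongs to $\K$, and $\mu\le\MA(\psi)\le\MA(w)$. For $v\in\E^1_\phi(\Omega)$ we have $\phi-v\le-\psi+(w-v)_+$, so that
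\[
\int_\Omega(\phi-v)\,d\mu\le\int_\Omega(-\psi)\,\MA(\psi)+G_\phi(v)<+\infty.
\]
Theorem \ref{thmA} gives a unique solution $u\in\E^1_\phi(\Omega)$, and Corollary \ref{cor:dom} gives $w\le u$.\qed

\begin{thebibliography}{{\AA}CCP09}

\bibitem[{\AA}C12]{AC12}
Per {\AA}hag and Rafa{\l} Czy{\.z}.
\newblock Ko{\l}odziej's subsolution theorem for unbounded pseudoconvex domains.
\newblock {\em Univ. Iagel. Acta Math.}, 50:7--23, 2012.

\bibitem[{\AA}CC12]{ACC12}
Per {\AA}hag, Urban Cegrell, and Rafa{\l} Czy{\.z}.
\newblock On Dirichlet's principle and problem.
\newblock {\em Math. Scand.}, 110(2):235--250, 2012.

\bibitem[{\AA}CCP09]{ACCP09}
Per {\AA}hag, Urban Cegrell, Rafa{\l} Czy{\.z}, and Hoang Hiep Pham.
\newblock Monge-Amp\`ere measures on pluripolar sets.
\newblock {\em J. Math. Pures Appl. (9)}, 92(6):613--627, 2009.

\bibitem[BBGZ13]{BBGZ13}
Robert J. Berman, S\'ebastien Boucksom, Vincent Guedj, and Ahmed Zeriahi.
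\newblock A variational approach to complex Monge-Amp\`ere equations.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:179--245, 2013.

\bibitem[Ben17]{Ben17}
Slimane Benelkourchi.
\newblock Weighted pluricomplex energy II.
\newblock arXiv:1708.00371, 2017.

\bibitem[BGZ09]{BGZ09}
Slimane Benelkourchi, Vincent Guedj, and Ahmed Zeriahi.
\newblock Plurisubharmonic functions with weak singularities.
\newblock In {\em Complex analysis and digital geometry}, pages 57--74. Uppsala Univ., 2009.

\bibitem[B{\l}o04]{Blo04}
Zbigniew B{\l}ocki.
\newblock On the definition of the Monge-Amp\`ere operator in $\C^2$.
\newblock {\em Math. Ann.}, 328:415--423, 2004.

\bibitem[B{\l}o06]{Blo06}
Zbigniew B{\l}ocki.
\newblock The domain of definition of the complex Monge-Amp\`ere operator.
\newblock {\em Amer. J. Math.}, 128(2):519--530, 2006.

\bibitem[BLSZ26]{BLSZ26}
Papa Badiane, Chinh H. Lu, Souhaibou Sambou, and Ahmed Zeriahi.
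\newblock Complex Monge-Amp\`ere equations with boundary values: a variational approach.
\newblock Preprint, arXiv:2610.13478, 2026.

\bibitem[BT76]{BT76}
Eric Bedford and B. A. Taylor.
\newblock The Dirichlet problem for a complex Monge-Amp\`ere equation.
\newblock {\em Invent. Math.}, 37:1--44, 1976.

\bibitem[BT82]{BT82}
Eric Bedford and B. A. Taylor.
\newblock A new capacity for plurisubharmonic functions.
\newblock {\em Acta Math.}, 149:1--40, 1982.

\bibitem[Ceg98]{Ceg98}
Urban Cegrell.
\newblock Pluricomplex energy.
\newblock {\em Acta Math.}, 180(2):187--217, 1998.

\bibitem[Ceg04]{Ceg04}
Urban Cegrell.
\newblock The general definition of the complex Monge-Amp\`ere operator.
\newblock {\em Ann. Inst. Fourier}, 54(1):159--179, 2004.

\bibitem[Ceg08]{Ceg08}
Urban Cegrell.
\newblock A general Dirichlet problem for the complex Monge-Amp\`ere operator.
\newblock {\em Ann. Polon. Math.}, 94(2):131--147, 2008.

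\bibitem[Fit88]{Fit88}
Simon Fitzpatrick.
\newblock Representing monotone operators by convex functions.
\newblock {\em Proc. Centre Math. Anal. Austral. Nat. Univ.}, 20:59--65, 1988.

\bibitem[GZ07]{GZ07}
Vincent Guedj and Ahmed Zeriahi.
\newblock The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions.
\newblock {\em J. Funct. Anal.}, 250(2):442--482, 2007.

\bibitem[Ko{\l}95]{Kol95}
S{\l}awomir Ko{\l}odziej.
\newblock The range of the complex Monge-Amp\`ere operator, II.
\newblock {\em Indiana Univ. Math. J.}, 44:765--782, 1995.

\bibitem[NP09]{NP09}
Van Khue Nguyen and Hoang Hiep Pham.
\newblock A comparison principle for the complex Monge-Amp\`ere operator in Cegrell's classes and applications.
\newblock {\em Trans. Amer. Math. Soc.}, 361(10):5539--5554, 2009.

\end{thebibliography}

\end{document}
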